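\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers
\usepackage{enumerate}

\title[$p$-adic approximation by counting orbits]
 {On $p$-adic approximation by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\hyphendim}{-dim}
\newcommand{\pdim}{p\hyphendim}
\newcommand{\pcard}{\#_p}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
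\newcommand{\bbF}{\mathbb{F}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
  This article gives a short elementary proof of Kionke's approximation theorem for
  $p$-adic Betti numbers and $p$-adic torsion, in its full generality.
  The original proof relies on character theory, on Schur indices and on a finiteness
  theorem for finite subgroups of $\GL_n(\bbQ)$. We replace these by one count of orbits,
  which treats Betti numbers and torsion together.
  The count also yields an explicit rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is a prime, $k$ is $\bbQ$ or a finite field of characteristic different
from $p$, and $R$ is a commutative ring containing $1/p$.
Consider a connected, locally path-connected and semilocally simply-connected space $X$,
a subset $A \subseteq X$ and a \emph{virtual pro-$p$ completion}
$\phi\colon \pi_1(X) \to G$. This means that $\phi$ is a homomorphism with dense image and
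$G$ is a topologically finitely generated profinite group with an open pro-$p$ subgroup.
To these data Kionke \cite{Kionke} attaches $p$-adic Betti numbers and $p$-adic torsion
\[ b_j^{[p]}(X,A;\phi,k), \quad t_j^{[p]}(X,A;\phi,R) \quad \in \bbZ_p \cup \{\infty\}, \]
where $\infty$ is an isolated point. We recall the definitions in
Section~\ref{sec:preliminaries}.

\subsubsection*{The Approximation Theorem}
An open normal subgroup $U$ of $G$ determines a regular covering
$X_U = \widetilde{X}/\phi^{-1}(U)$ of $X$ with deck group $G/U$.
Let $A_U$ be the preimage of $A$ in $X_U$.
We give a new proof of the main theorem of \cite{Kionke}, which is Theorem~5.11 there
and contains Theorem~1.1 of that paper as a special case.

\begin{theorem}[Kionke]\label{thm:approximation}
  Let $N_1 \supseteq N_2 \supseteq \cdots$ be closed normal subgroups of $G$ with trivial
  intersection, and let $f_n \colon G \to G/N_n$ be the quotient maps.
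  For every $j \geq 0$ we have, in $\bbZ_p \cup \{\infty\}$,
  \begin{align*}
    \text{(i)} &\quad \lim_{n\to\infty} b_j^{[p]}(X,A;f_n\circ\phi,k) = b_j^{[p]}(X,A;\phi,k),\\
    \text{(ii)} &\quad \lim_{n\to\infty} t_j^{[p]}(X,A;f_n\circ\phi,R) = t_j^{[p]}(X,A;\phi,R).
  \end{align*}
  When the $N_n$ are open, these identities read
  \begin{align*}
    \text{(i')} &\quad \lim_{n\to\infty} b_j(X_{N_n},A_{N_n};k) = b_j^{[p]}(X,A;\phi,k),\\
    \text{(ii')} &\quad \lim_{n\to\infty} \bigl|\tors H^j(X_{N_n},A_{N_n};R)\bigr|
       = t_j^{[p]}(X,A;\phi,R).
  \end{align*}
\end{theorem}

The difficulty is to show that the representations which first appear far up in the tower
of coverings have dimension divisible by a high power of~$p$.
We do so by counting their vectors.
If a $p$-group acts on $\bbF_q^d$ and all non-zero vectors have long orbits,
then $q^d - 1$ is divisible by a high power of $p$, and this forces the same for $d$.
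A rational representation is handled in the same way, by reducing a lattice modulo $p+1$.

\subsubsection*{Comparison with earlier work}
In \cite{Kionke} the divisibility of dimensions is Lemma~3.7. Its proof uses the finiteness
of the number of conjugacy classes of finite subgroups of $\GL_n(\bbQ)$, Brauer characters,
the divisibility theorem for character degrees, Galois conjugation over cyclotomic splitting
fields and Roquette's theorem on Schur indices. The theorem is then deduced with the help of
a completed K-group and a completed Burnside ring, together with restriction and inflation
maps. None of these tools is needed below. From representation theory we use only
Maschke's theorem, which already enters the definition of the invariants.

Ozaki \cite[\S2]{Ozaki} later proved the $p$-adic convergence of the non-$p$-parts of class
numbers in finitely generated pro-$p$ extensions. The subgroups $P_e$ of
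\S\ref{par:subgroups} appear in his paper, and so does a congruence
$\ell^{d} \equiv 1 \bmod p^e$ for the dimension $d$ of an irreducible
$\bbF_\ell$-representation on which $P_e$ acts non-trivially.
He obtains it by computing $d$, using a theorem of Ford on induced characters and a lifting
to characteristic zero. Thus he passes from dimensions to cardinalities.
Our simplification comes from going the other way.

The individual devices we use are classical.
Kisilevsky \cite{Kisilevsky} counted orbits to prove the convergence of class numbers in
$\bbZ_p$-extensions, and Ueki and Yoshizaki \cite{UY} did so for $\bbZ_p$-coverings of
$3$-manifolds. Orbit sizes also underlie \cite[Thm.~4.6]{Kionke}, so for the torsion our
proof is only a shorter form of Kionke's.
For cyclic groups, the step from an orbit count to the divisibility of a rank is familiar
from the theory of class groups; see \cite[Thm.~10.8]{Washington}.
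The reduction of an invariant lattice goes back to Minkowski; see \cite[\S1.3]{Serre}.
The transfer and compactness arguments in Section~\ref{sec:invariants} are standard and
occur in \cite{Kionke} as well.
The contribution of this article is the observation that the orbit count proves the
statement on Betti numbers too, for every $G$ and every $k$.

\subsubsection*{Applications}
The proof is effective. In Section~\ref{sec:rate} we read off a rate of convergence and
deduce the growth dichotomy of \cite[Thm.~7.7]{Kionke}, which was originally derived from
the classification of maximal primitive $p$-subgroups of $\GL_n(k)$.
Our constant is better for finite fields, the same for $k=\bbQ$ and $p$ odd,
and worse by one for $k = \bbQ$ and $p=2$.

\subsection*{Organization of the article}
\subsubsection*{Section \ref{sec:preliminaries}: Preliminaries and notation}
We fix notation and recall the definitions.
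\subsubsection*{Section \ref{sec:counting}: The $p$-adic dimension and cardinality functions}
We count orbits and express both functions as limits.
\subsubsection*{Section \ref{sec:invariants}: Approximation of the topological invariants}
We complete the proof of Theorem~\ref{thm:approximation}.
\subsubsection*{Section \ref{sec:rate}: The rate of convergence}
This supplement contains the applications.

\section{Preliminaries and Notation}\label{sec:preliminaries}

\subsection{Subgroups}\label{par:subgroups}
The letter $U$, with or without decorations, always stands for an open normal subgroup
of $G$. We write $\lim_U$ for the limit over these subgroups, directed by reverse inclusion.

Choose an open pro-$p$ subgroup $P$ of $G$. For $e \geq 0$ let $P_e$ be the intersection of
all open subgroups of $P$ of index at most $p^e$.
Being finitely generated, $G$ has only finitely many continuous actions on a given finite
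set, and hence only finitely many open subgroups of a given index.
Therefore $P_e$ is an open normal subgroup of $P$.

\subsection{Admissible sets and representations}
An action of a profinite group is \emph{smooth} if all stabilizers are open; its orbits are
then finite. A smooth $G$-set $T$ is \emph{admissible} if $T^H$ is finite for all open
subgroups $H$. A smooth $k$-representation $V$ is \emph{admissible} if $V^H$ has finite
dimension for all open subgroups $H$.

Each vector of a smooth representation $V$ lies in a finite dimensional $P$-stable subspace
on which $P$ acts through a finite $p$-group. By Maschke's theorem $V$ is therefore a sum,
and hence a direct sum
\[ V = \bigoplus_{i \in I} S_i, \]
of finite dimensional irreducible representations of $P$.

\begin{definition}\label{def:series}
  For admissible $V$ and $T$, the \emph{$p$-adic dimension} and the
  \emph{$p$-adic cardinality} are the sums in $\bbZ_p$
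  \begin{equation}\label{eq:series}
    \pdim V = \sum_{i \in I} \dim_k S_i, \qquad
    \pcard T = \sum_{O} |O|,
  \end{equation}
  where $O$ runs through the $G$-orbits in $T$.
\end{definition}

These are the quantities of \cite[Def.~3.9 and 4.7]{Kionke}. There they are written as values
of continuous linear functionals on the vector of multiplicities of $V$ or $T$, and expanding
that vector gives \eqref{eq:series}.
We do not assume that the series converge, or that the first is independent of the choices
made. Both facts are part of Proposition~\ref{prop:limits}.

\subsection{The $p$-adic invariants}\label{par:invariants}
Deck transformations give a smooth action of $G$ on
\[ \bar{H}^j(R) = \varinjlim_U H^j(X_U,A_U;R), \]
the direct limit of the singular cohomology modules under pull-back.
Write $\tors$ for the submodule of elements annihilated by some non-zero-divisor of~$R$.
Following \cite[\S\S5.6--5.8]{Kionke}, put
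\[ b_j^{[p]}(X,A;\phi,k) = \pdim \bar{H}^j(k), \qquad
   t_j^{[p]}(X,A;\phi,R) = \pcard \bigl(\tors \bar{H}^j(R)\bigr) \]
if the representation, respectively the $G$-set, is admissible. Otherwise the invariant is
$\infty$. Infinite dimensions and cardinalities are also denoted by~$\infty$.

\section{The $p$-adic dimension and cardinality functions}\label{sec:counting}

\subsection{}\label{par:order}
Put $q = |k|$ if $k$ is finite and $q = p+1$ if $k = \bbQ$. In both cases $q \geq 2$ is prime
to $p$. Let $r_e$ be the multiplicative order of $q$ modulo $p^{e+1}$.
Since $q^{r_e} > p^{e+1}$, the integers $r_e$ tend to infinity.
By Euler's theorem $r_e$ divides $(p-1)p^e$, so its prime-to-$p$ part is bounded. Hence
\begin{equation}\label{eq:order}
  \lim_{e \to \infty} r_e = 0 \quad \text{in } \bbZ_p.
\end{equation}

\begin{lemma}[Counting Lemma]\label{lem:counting}
  Let $e \geq 0$.
  \begin{enumerate}[(a)]
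  \item If $F$ is a finite smooth $P$-set with $F^{P_e} = \emptyset$, then $p^{e+1}$
    divides~$|F|$.
  \item If $W$ is a smooth $k$-representation of $P$ of finite dimension $d$ with
    $W^{P_e} = 0$, then $r_e$ divides $d$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) No stabilizer contains $P_e$, so every orbit has more than $p^e$ elements.
  As $P$ is pro-$p$, the size of an orbit is a power of $p$, and thus a multiple of $p^{e+1}$.

  (b) It suffices to find a set $F$ as in (a) with $q^d - 1$ elements, for then
  $q^d \equiv 1 \bmod p^{e+1}$. If $k$ is finite, take $F = W \setminus \{0\}$.

  If $k = \bbQ$, the finitely many $P$-translates of a basis of $W$ generate a $P$-stable
  lattice $L \cong \bbZ^d$. Take $F = (L/qL) \setminus \{0\}$.
  To see that $F^{P_e} = \emptyset$, let $D$ be the image of $P_e$ in $\GL(W)$, which is a
  finite $p$-group. The operator $\sum_{g \in D} g$ maps $W$ into $W^{P_e} = 0$, so it
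  vanishes on $L$ and on $L/qL$.
  A $P_e$-fixed element $x \in L/qL$ therefore satisfies $|D|\,x = 0$.
  Since $|D|$ is prime to $q$, we get $x = 0$.
\end{proof}

\begin{proposition}\label{prop:limits}
  For an admissible representation $V$ and an admissible $G$-set $T$, the series
  \eqref{eq:series} converge, and
  \[ \pdim V = \lim_U \dim_k V^U, \qquad \pcard T = \lim_U |T^U|. \]
  In particular, $\pdim V$ depends neither on $P$ nor on the decomposition of $V$.
\end{proposition}
\begin{proof}
  Fix $e$. The space $V^{P_e} = \bigoplus_i S_i^{P_e}$ has finite dimension and the set
  $T^{P_e} = \bigsqcup_O O^{P_e}$ is finite. So, with finitely many exceptions,
  $S_i^{P_e} = 0$ and $O^{P_e} = \emptyset$, and then Lemma~\ref{lem:counting} shows that
  $r_e$ divides $\dim_k S_i$ and $p^{e+1}$ divides $|O|$.
  In view of \eqref{eq:order}, the terms of both series tend to $0$ in $\bbZ_p$.
  Hence both series converge unconditionally.

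  Now let $U \subseteq P$. As $U$ is normal, $S_i^U$ is $P$-stable and $O^U$ is $G$-stable.
  Thus $S_i^U$ is $0$ or $S_i$, and $O^U$ is $\emptyset$ or $O$.
  This says that $\dim_k V^U$ and $|T^U|$ are finite partial sums of \eqref{eq:series}.
  By smoothness, these partial sums include any given finite set of terms once $U$ is small
  enough, so they converge to the full sums.
\end{proof}

\begin{remark}
  The Counting Lemma also recovers \cite[Lemma~3.7]{Kionke}, and with it the existence of the
  dimension functional on the whole completed K-group.
  Indeed, an irreducible smooth representation $S$ of $P$ is either one of the finitely many
  irreducible representations of $P/P_e$, or it satisfies $S^{P_e} = 0$ and so has dimension
  divisible by $r_e$.
\end{remark}

\section{Approximation of the topological invariants}\label{sec:invariants}

The only topological input is the usual transfer argument;
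compare \cite[Prop.~3G.1]{Hatcher} and \cite[Lemma~5.3(a)]{Kionke}.
It applies in particular to $R = k$.

\begin{lemma}\label{lem:transfer}
  For $U \subseteq P$, the natural map $H^j(X_U,A_U;R) \to \bar{H}^j(R)^U$ is an isomorphism.
\end{lemma}
\begin{proof}
  Let $U' \subseteq U$. The covering $X_{U'} \to X_U$ is regular, and its deck group
  $D = U/U'$ is a finite $p$-group.
  The lifts of a singular simplex of $X_U$ form a single $D$-orbit, and they lie in $A_{U'}$
  exactly when the simplex lies in $A_U$. So pull-back identifies the cochain complex
  $C^*(X_U,A_U;R)$ with $C^*(X_{U'},A_{U'};R)^D$.
  Since $|D|$ is invertible in $R$, averaging shows that taking $D$-invariants is exact.
  Hence pull-back is an isomorphism
  \[ H^j(X_U,A_U;R) \longrightarrow H^j(X_{U'},A_{U'};R)^{U}. \]
  In particular, all transition maps indexed by subgroups of $P$ are injective.
  Thus $\bar{H}^j(R)$ is the union of the modules $H^j(X_{U'},A_{U'};R)$ with
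  $U' \subseteq U$, and in each of them the $U$-invariants are $H^j(X_U,A_U;R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approximation}}
We treat both invariants at once. Let $\alpha(\phi)$ denote $b_j^{[p]}(X,A;\phi,k)$ or
$t_j^{[p]}(X,A;\phi,R)$, and accordingly let $a(U)$ denote $b_j(X_U,A_U;k)$ or
$|\tors H^j(X_U,A_U;R)|$.
Put $V = \bar{H}^j(k)$ and $T = \tors \bar{H}^j(R)$.
For $U \subseteq P$, Lemma~\ref{lem:transfer} gives $a(U) = \dim_k V^U$ in the first case and
$a(U) = |T^U|$ in the second. Therefore
\begin{equation}\label{eq:net}
  \alpha(\phi) = \lim_U a(U).
\end{equation}
In the admissible case this is Proposition~\ref{prop:limits}.
Otherwise some open subgroup $H$ has an infinite dimensional space, respectively an infinite
set, of invariants. Then $a(U) = \infty$ for all $U \subseteq H \cap P$, and both sides
are~$\infty$.

Formula \eqref{eq:net} holds for every virtual pro-$p$ completion, and so for
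$f_n \circ \phi$. The coverings attached to $f_n \circ \phi$ are the $X_U$ with
$U \supseteq N_n$, whence
\begin{equation}\label{eq:net-quotient}
  \alpha(f_n \circ \phi) = \lim_{U \supseteq N_n} a(U).
\end{equation}

Let $B$ be a closed neighbourhood of $\alpha(\phi)$ in $\bbZ_p \cup \{\infty\}$.
By \eqref{eq:net} there is $U_0$ such that $a(U) \in B$ for all $U \subseteq U_0$.
The compact sets $N_n \setminus U_0$ decrease and have empty intersection, so
$N_n \subseteq U_0$ for all large $n$.
For these $n$ the limit \eqref{eq:net-quotient} can be taken over the subgroups $U$ with
$N_n \subseteq U \subseteq U_0$, and so $\alpha(f_n \circ \phi) \in B$.
As the closed neighbourhoods form a base, this proves (i) and (ii).

If $N_n$ is open, it is the smallest subgroup occurring in \eqref{eq:net-quotient}.
Then $\alpha(f_n \circ \phi) = a(N_n)$, which gives (i') and (ii'). \qed

\section{The rate of convergence}\label{sec:rate}

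\subsection{Congruences}\label{par:congruences}
Let $\nu_p$ be the $p$-adic valuation. With $q$ as in \S\ref{par:order}, put
\[ c = \nu_p\bigl(q^{2(p-1)} - 1\bigr) - \nu_p(2). \]

\begin{proposition*}
  Let $U \subseteq P_e$. Whenever the $p$-adic invariant in question is not $\infty$, we have
  \begin{align*}
    \nu_p\Bigl( b_j^{[p]}(X,A;\phi,k) - b_j(X_U,A_U;k) \Bigr) &\geq e+1-c,\\
    \nu_p\Bigl( t_j^{[p]}(X,A;\phi,R) - \bigl|\tors H^j(X_U,A_U;R)\bigr| \Bigr) &\geq e+1.
  \end{align*}
\end{proposition*}
\begin{proof}
  By Lemma~\ref{lem:transfer} and the proof of Proposition~\ref{prop:limits}, the two
  differences are the sums of those terms of \eqref{eq:series} for which $S_i^U = 0$,
  respectively $O^U = \emptyset$. Since $U \subseteq P_e$, Lemma~\ref{lem:counting} shows
  that these terms are divisible by $r_e$, respectively by $p^{e+1}$.

  It remains to bound $\nu_p(r_e)$. The integer $u = q^{2(p-1)}$ is congruent to $1$ modulo
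  $p$, and modulo $4$ if $p = 2$. For such $u$ the binomial theorem gives the familiar
  formula $\nu_p(u^r - 1) = \nu_p(u-1) + \nu_p(r)$ for all $r \geq 1$. On the other hand,
  \[ u^{r_e} - 1 = \bigl(q^{(p-1)r_e} - 1\bigr)\bigl(q^{(p-1)r_e} + 1\bigr) \]
  has valuation at least $e + 1 + \nu_p(2)$. Hence $\nu_p(r_e) \geq e+1-c$.
\end{proof}

\subsection{The growth dichotomy}
Suppose that $G$ is a pro-$p$ group and take $P = G$.
Its Frattini series is given by $U_0 = G$ and $U_{n+1} = \overline{U_n^p[U_n,U_n]}$.
These normal subgroups are open because $G$ is finitely generated;
see \cite[Chapter~1]{DDMS}.

\begin{corollary*}
  Assume that $b = b_j^{[p]}(X,A;\phi,k)$ lies in $\bbZ$, and write
  $b(n) = b_j(X_{U_n},A_{U_n};k)$.
  Then either $b(n) = b$ for all large $n$, or $b(n) \geq b + p^{n+1-c}$ for all large $n$.
\end{corollary*}
\begin{proof}
  Every proper open subgroup $H$ of $G$ is normal of index $p$ in some subgroup $H'$, and
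  $U_{n-1} \subseteq H'$ implies $U_n \subseteq H$. By induction, $U_n \subseteq P_n$.
  The proposition now gives $\nu_p(b(n) - b) \geq n+1-c$.
  The integers $b(n)$ are non-decreasing by Lemma~\ref{lem:transfer}.
  If they are bounded, they are eventually equal to their $p$-adic limit $b$.
  If not, then $b(n) - b$ is eventually a positive multiple of $p^{n+1-c}$.
\end{proof}

For $k = \bbF_q$ we have $c < p\log_p q$, the latter being the constant in
\cite[Thm.~7.7]{Kionke}. For $k = \bbQ$ the constant there is $1$, while $c = 1$ for odd $p$
and $c = 2$ for $p = 2$.

\begin{thebibliography}{9}

\bibitem{DDMS}
J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Kionke}
S.~Kionke, \emph{On $p$-adic limits of topological invariants},
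J.~London Math.\ Soc.\ (2) \textbf{102} (2020), 498--534.
Numbering refers to the version of November 2018, arXiv:1811.00356.

\bibitem{Kisilevsky}
H.~Kisilevsky, \emph{A generalization of a result of Sinnott},
Pacific J.\ Math.\ \textbf{181} (1997), no.~3, 225--229.

\bibitem{Ozaki}
M.~Ozaki, \emph{On the $p$-adic limit of class numbers along a pro-$p$-extension},
arXiv:2306.08407.

\bibitem{Serre}
J.-P.~Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$},
in: Group representation theory, EPFL Press, Lausanne, 2007, 405--450.

\bibitem{UY}
J.~Ueki and H.~Yoshizaki, \emph{The $p$-adic limits of class numbers in $\bbZ_p$-towers},
arXiv:2210.06182.

\bibitem{Washington}
L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
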